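\documentclass[11pt]{article}
\usepackage[T5,T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ng}{{\fontencoding{T5}\selectfont Nguyễn}}
\newcommand{\oc}{\mathord{!}}
\newcommand{\lo}{\multimap}
\newcommand{\Str}{\mathtt{Str}}
\newcommand{\Bool}{\mathtt{Bool}}
\newcommand{\Nat}{\mathtt{Nat}}
\newcommand{\Fin}{\mathtt{Fin}}
\newcommand{\Tape}{\mathtt{Tape}}
\newcommand{\Op}{\mathtt{Op}}
\newcommand{\Kit}{\mathtt{Kit}}
\newcommand{\id}{\mathtt{id}}
\newcommand{\true}{\mathtt{true}}
\newcommand{\false}{\mathtt{false}}
\newcommand{\EA}{\mathrm{EA}\lambda}
\newcommand{\muEA}{\mu\mathrm{EA}\lambda}
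\newcommand{\Atwo}{\mathrm{A}\lambda 2}
\newcommand{\out}{\mathrm{out}}
\newcommand{\CbS}{\mathrm{CbS}}
\newcommand{\trunc}[1]{\|#1\|}
\newcommand{\letin}[2]{\mathtt{let}\;#1\leftarrow #2\;\mathtt{in}\;}
\newcommand{\ul}{\underline}

\title{On the Elementary Affine Lambda-calculus\\ Without Type Fixpoints, at Every Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \Ng\ showed that the characterization of polynomial time in the elementary
  affine $\lambda$-calculus collapses to the regular languages when type
  fixpoints are removed, and asked what happens at greater depths. We determine
  the expressive power, without fixpoints, of all the types
  $\oc^i\Str\lo\oc^j\Bool$ and $\oc^i\Str\lo\oc^j\Str$. Contrary to what was
  expected, the collapse does not propagate: $k$-EXPTIME and $k$-FEXPTIME are
  captured by the same types as with fixpoints, for every $k\geq1$. Where the
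  collapse does occur, $\Str\lo\Str$ captures exactly the regular functions,
  and $\oc\Str\lo\oc\Str$ exactly the polyblind (comparison-free polyregular)
  functions.
\end{abstract}

\section{Introduction}

\paragraph{The elementary affine $\lambda$-calculus}

In Girard's Elementary Linear Logic~\cite{Girard}, the number of modalities
`$\oc$' surrounding a piece of data cannot change during a computation.
Baillot~\cite{Baillot} used this invariant to calibrate running times by types,
and Baillot, De Benedetti and Ronchi Della Rocca~\cite{BDR} recast his work in a
polymorphic $\lambda$-calculus with recursive types. Following
\Ng~\cite{Source}, we call this calculus $\muEA$, and we write $\EA$ for its
fragment without type fixpoints. Let $\Str$ and $\Bool$ be the types of
Church-encoded binary strings and of booleans.

\begin{theorem}[\cite{BDR,Source}]\label{thm:known}
  In $\muEA$, for $k\geq0$, the type $\oc\Str\lo\oc^{k+2}\Bool$ captures
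  $k$-EXPTIME and the type $\oc\Str\lo\oc^{k+1}\Str$ captures $k$-FEXPTIME.
  In $\EA$, the types $\oc\Str\lo\oc\oc\Bool$ and $\Str\lo\oc\Bool$ capture the
  regular languages.
\end{theorem}

\paragraph{Two gaps}

The last statement, the main theorem of~\cite{Source}, shows that fixpoints are
indispensable for $k=0$. It leaves two problems about $\EA$.
\begin{itemize}
\item For $k\geq1$, the class defined by $\oc\Str\lo\oc^{k+2}\Bool$ is only
  located in~\cite{Source} between $(k-1)$-EXPTIME and $k$-EXPTIME, and
  similarly for functions. Its identification is the closing open question of
  that paper, which guesses that the upper bound is not attained.
\item For $k=0$, it is conjectured in~\cite{Source} that $\Str\lo\Str$ defines
  the regular functions and that $\oc\Str\lo\oc\Str$ defines some class from
  automata theory. \Ng~\cite{Superclasses} encoded the regular functions in the
  first type, and their closure under ``composition by substitution'' in the
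  second. This closure is now known as the class of \emph{comparison-free
  polyregular} or \emph{polyblind} functions~\cite{CFP}. The upper bounds
  in~\cite{Superclasses} are linear, resp.\ polynomial, time and preservation of
  regularity by inverse image. A tentative proof of the converse for regular
  functions, with Pistone, Seiller and Tortora de Falco, is announced there; we
  are not aware that it has appeared. Exact characterizations of both classes
  are known in a linear $\lambda$-calculus \emph{without
  polymorphism}~\cite{Implicit2}, \cite[Theorem~1.2.3]{Thesis}; see
  also~\cite{Vanoni} for monomorphic affine calculi.
\end{itemize}

\paragraph{Our contributions}

We close both gaps, for all input and output depths. Let us say that
\[ \oc^i\Str\lo\oc^{i+k}\Str \qquad\text{and}\qquad
   \oc^i\Str\lo\oc^{i+k+1}\Bool \]
are the types of \emph{input depth} $i\geq0$ and \emph{level} $k\in\mathbb{Z}$
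(whenever the exponents are nonnegative). Put $\exp_0(x)=x$ and
$\exp_{k+1}(x)=2^{\exp_k(x)}$. The classes $k$-EXPTIME and $k$-ETIME correspond
to deterministic time $\exp_k(n^{O(1)})$ and $\exp_k(O(n))$ respectively, and
$k$-FEXPTIME and $k$-FETIME are the associated classes of functions.

\begin{theorem}\label{thm:high}
  Let $k\geq1$. In $\EA$, the types of level $k$ and input depth $i\geq1$
  capture exactly $k$-EXPTIME and $k$-FEXPTIME. Those of input depth $0$ capture
  exactly $k$-ETIME and $k$-FETIME. In particular, $\oc\Str\lo\oc\oc\oc\Bool$
  captures EXPTIME.
\end{theorem}

\begin{theorem}\label{thm:zero}
  In $\EA$, the terms of type $\Str\lo\Str$ compute exactly the regular
  functions. For every $i\geq1$, the terms of type $\oc^i\Str\lo\oc^i\Str$
  compute exactly the polyblind functions. For every $i\geq0$, the terms of type
  $\oc^i\Str\lo\oc^{i+1}\Bool$ decide exactly the regular languages.
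\end{theorem}

Negative levels are trivial (Proposition~\ref{prop:negative}), so the
classification is complete:
\begin{center}
\begin{tabular}{c|cc|cc}
 & \multicolumn{2}{c|}{languages} & \multicolumn{2}{c}{functions}\\
 level & $i=0$ & $i\geq1$ & $i=0$ & $i\geq1$\\ \hline
 $k<0$ & trivial & trivial & constant & constant\\
 $k=0$ & regular & regular & regular & polyblind\\
 $k\geq1$ & $k$-ETIME & $k$-EXPTIME & $k$-FETIME & $k$-FEXPTIME
\end{tabular}
\end{center}
It also tells us exactly when fixpoints can be dispensed with, a question which
goes back to~\cite{Baillot}.

\begin{corollary}\label{cor:mu}
  A type of level $k$ has the same expressive power in $\EA$ and in $\muEA$ if
  and only if $k\neq0$.
\end{corollary}

The idea behind Theorem~\ref{thm:high} is that a program can \emph{compute a
type}. It is observed in~\cite[\S4.4]{Source} that the obstacle to simulating
machines is that iterations run over finite types fixed in advance. The remedy
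proposed there, and pursued in~\cite{Logspace}, is to have the input supply a
type through an existential quantifier. We show that, given one more `$\oc$', the
program can build such an existential package by itself. It iterates
$\alpha\mapsto\alpha\otimes\alpha$ on the hidden type, and gets a tape of
exponential size. (Repeated pairing is a classical source of large types, as in
Mairson's lower bound for ML~\cite{Mairson}.)

For Theorem~\ref{thm:zero}, the new part is soundness for functions. As
in~\cite{Source}, we use truncation and the semantic evaluation method of
Hillebrand and Kanellakis~\cite{HK}. A finite semantics directly yields only
finitely many bits about the output. Our main observation is that it
nevertheless determines how an affine subterm contributes to an output of
unbounded length: each occurrence of a letter is printed at most once, and a word
without repetitions can be reconstructed by looking at two letters at a time
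(Lemma~\ref{lem:blocks}). This is inspired by Boja\'nczyk's derivatives of
transductions with origin information~\cite{Origin}. The finiteness property
that we need is due to \Ng~\cite{Finite}, who proves it with coherence spaces.
We include a short direct proof.

\paragraph{Plan of the paper}

Section~\ref{sec:defs} fixes the calculus and our notation.
Theorem~\ref{thm:high} is proved in Section~\ref{sec:high}, and
Theorem~\ref{thm:zero} and Corollary~\ref{cor:mu} in Section~\ref{sec:zero}.
Section~\ref{sec:conclusion} lists some remaining questions.

\section{The elementary affine $\lambda$-calculus}\label{sec:defs}

We use the presentation of~\cite{BDR,Source}. Terms and reduction steps (allowed
in any context) are
\[ t,u ::= x \mid \lambda x.\,t \mid \lambda\oc x.\,t \mid t\,u \mid \oc t
 \qquad (\lambda x.\,t)\,u\to t\{x:=u\}
 \qquad (\lambda\oc x.\,t)\,\oc u\to t\{x:=u\}. \]
A term $\oc t$ is a \emph{box} with \emph{content} $t$. The \emph{depth} of a
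node of the syntax tree is the number of box contents in which it lies. We write
$|t|$ for the number of nodes, $\id$ for $\lambda x.\,x$, $t\circ u$ for
$\lambda x.\,t\,(u\,x)$, and $\letin{\oc x}{u}t$ for $(\lambda\oc x.\,t)\,u$.

The types are $\sigma,\tau::=A\mid\oc\sigma$, where the \emph{linear} types are
$A::=\alpha\mid S$ and $S::=\sigma\lo\tau\mid\forall\alpha.\,S$. The typing rules
of $\EA$ are as follows, with $\alpha$ not free in the context in the
$\forall$-introduction.
\begin{gather*}
 \frac{}{\Gamma,x:A\mid\Delta\mid\Theta\vdash x:A}\qquad
 \frac{}{\Gamma\mid\Delta\mid\Theta,x:\sigma\vdash x:\sigma}\qquad
 \frac{\varnothing\mid\varnothing\mid\Theta\vdash t:\sigma}
      {\Gamma\mid\oc\Theta,\Delta\mid\Theta'\vdash\oc t:\oc\sigma}\\[1ex]
 \frac{\Gamma,x:A\mid\Delta\mid\Theta\vdash t:\tau}
      {\Gamma\mid\Delta\mid\Theta\vdash\lambda x.\,t:A\lo\tau}\qquad
 \frac{\Gamma\mid\Delta,x:\oc\sigma\mid\Theta\vdash t:\tau}
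      {\Gamma\mid\Delta\mid\Theta\vdash\lambda\oc x.\,t:\oc\sigma\lo\tau}\\[1ex]
 \frac{\Gamma\mid\Delta\mid\Theta\vdash t:\sigma\lo\tau\quad
       \Gamma'\mid\Delta\mid\Theta\vdash u:\sigma}
      {\Gamma\uplus\Gamma'\mid\Delta\mid\Theta\vdash t\,u:\tau}\qquad
 \frac{\Gamma\mid\Delta\mid\Theta\vdash t:S}
      {\Gamma\mid\Delta\mid\Theta\vdash t:\forall\alpha.\,S}\qquad
 \frac{\Gamma\mid\Delta\mid\Theta\vdash t:\forall\alpha.\,S}
      {\Gamma\mid\Delta\mid\Theta\vdash t:S\{\alpha:=A\}}
\end{gather*}
Thus a variable bound by $\lambda\oc$ may be used any number of times, but only
one box further down. The system $\muEA$ has in addition the types
$\mu\alpha.\,S$, which can be folded from and unfolded to
$S\{\alpha:=\mu\alpha.\,S\}$.

A term is \emph{well-formed} if in each subterm $\lambda x.\,u$ the variable $x$
occurs at most once in $u$, at depth $0$, and in each subterm
$\lambda\oc x.\,u$ all occurrences of $x$ are at depth $1$ in $u$. It follows
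from this definition that reduction preserves well-formedness and the depths of
nodes. Moreover, a step at depth $e$ copies no node of depth $\leq e$ and leaves
the part of depth $<e$ unchanged; in particular it creates no redex at depth
$<e$. We rely on the following facts from~\cite{BDR}.

\begin{proposition}[{\cite[Lemmas 8 and 27, Proposition 28]{BDR}}]
  Reduction is confluent. In $\EA$ and in $\muEA$, typable terms are well-formed,
  and each closed $t:\sigma\lo\tau$ has, for $e\geq1$, a \emph{promotion}
  $t^{(e)}:\oc^e\sigma\lo\oc^e\tau$ such that $t^{(e)}\,(\oc^eu)$ and
  $\oc^e(t\,u)$ have the same normal form for all closed $u:\sigma$.
\end{proposition}

\paragraph{Data types}

We set $1=\forall\alpha.\,\alpha\lo\alpha$ and
\begin{gather*}
 \Str=\forall\alpha.\,\oc(\alpha\lo\alpha)\lo\oc(\alpha\lo\alpha)\lo\oc(\alpha\lo\alpha),
 \qquad \Nat=\forall\alpha.\,\oc(\alpha\lo\alpha)\lo\oc(\alpha\lo\alpha),\\
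 \overline{w}=\lambda\oc f_0.\,\lambda\oc f_1.\,
   \oc(\lambda x.\,f_{w_1}(\cdots(f_{w_n}\,x)))\quad\text{for } w=w_1\ldots w_n\in\{0,1\}^*.
\end{gather*}
The numerals $\overline{n}:\Nat$, and the type $\Str_I$ of strings over another
nonempty finite alphabet $I$, are defined in the same way. For a nonempty finite
set $Q$, the type $\Fin_Q=\forall\alpha.\,\alpha\lo\cdots\lo\alpha$ has $|Q|$
arguments, and $q\in Q$ is encoded by the $q$-th projection $\ul{q}$. A case
analysis on $x:\Fin_Q$ is written $x\,(t_q)_{q\in Q}$. The type $\Bool$ is the
two-element instance, with $\true=\lambda x.\,\lambda y.\,x$. Tuples are encoded by
\begin{gather*}
 A_1\otimes\cdots\otimes A_m=\forall\gamma.\,(A_1\lo\cdots\lo A_m\lo\gamma)\lo\gamma,
 \qquad t_1\otimes\cdots\otimes t_m=\lambda y.\,y\,t_1\cdots t_m,\\
 (\letin{x_1\otimes\cdots\otimes x_m}{u}t)
   = u\,(\lambda x_1\ldots\lambda x_m.\,\lambda y.\,t)\,\id .
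\end{gather*}
The dummy variable $y:1$ in the second line allows $t$ to have any type $\tau$,
by taking $\gamma:=1\lo\tau$. We also use tuple patterns under $\lambda$.

A closed term $t$ of type $\oc^i\Str\lo\oc^j\Str$ \emph{computes} $f$ if
$t\,(\oc^i\overline{w})\to^*\oc^j\overline{f(w)}$ for all $w$. Here we also
accept $\lambda\oc f_0.\,\lambda\oc f_1.\,\oc f_c$ as a code for the one-letter
word $c$; none of our programs needs this tolerance. \emph{Deciding} a language
is defined likewise. The next lemma lets us concentrate on functions.

\begin{lemma}\label{lem:char}
  Let $i,k\geq0$. In either system, a language is decided at input depth $i$ and
  level $k$ if and only if its characteristic function, with the one-letter
  values $0$ and $1$, is computed at input depth $i$ and level $k$.
\end{lemma}
\begin{proof}
  Apply to the output the $(i+k)$-fold promotion of one of the terms
  \begin{align*}
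   &\lambda\oc b.\,\lambda\oc a_0.\,\lambda\oc a_1.\,\oc(\lambda x.\,b\,a_1\,a_0\,x)
     &&:\ \oc\Bool\lo\Str,\\
   &\lambda s.\,\letin{\oc g}{s\,\oc(\lambda b.\,\false)\,\oc(\lambda b.\,\true)}\oc(g\,\false)
     &&:\ \Str\lo\oc\Bool.\qedhere
  \end{align*}
\end{proof}

\paragraph{Truncation}

Following~\cite{Source}, let $\trunc{\oc t}=\id$ and
$\trunc{\lambda\oc x.\,t}=\lambda x.\,\trunc{t}$, and let $\trunc{-}$ commute with
the other constructors. This operation commutes with substitution. If $t$ is
well-formed, then $\trunc{t}$ is \emph{affine}: it contains no `$\oc$' and each
bound variable occurs at most once. Furthermore, $t\to t'$ implies
$\trunc{t}\to^*\trunc{t'}$. Indeed, steps inside boxes become invisible, and a
variable bound by $\lambda\oc$ has no occurrence left after truncation.

\section{The exponential hierarchies in $\EA$ (proof of Theorem~\ref{thm:high})}
\label{sec:high}

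\subsection{Soundness}

For $i=1$, soundness is contained in Theorem~\ref{thm:known}. The case $i=0$
needs a sharp form of the usual depth-by-depth
normalization~\cite{Girard,Baillot,BDR}, which handles all $i$ at once. Types
play no role in this subsection.

\begin{lemma}\label{lem:round}
  Let $t$ be well-formed, with $a$ nodes of depth $\leq e$, and let the contents
  of its boxes at depth $e$ have sizes $b_1,\ldots,b_m$. Any sequence of steps at
  depth $e$ starting from $t$ has length at most $a$, and all its terms have size
  at most $a\prod_l(1+b_l)\leq2^{|t|}$.
\end{lemma}
\begin{proof}
  Each step deletes some of the $a$ nodes and copies none of them. This bounds
  the length.

  Rename the bound variables apart, and call the contents $u_1,\ldots,u_m$. We
  replay the reduction lazily: a redex $(\lambda\oc x.\,v)\,\oc u_l$ is replaced
  by $v$, and the definition $x:=u_l$ is recorded instead of being substituted.
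  Steps of the other kind are performed as usual; they never substitute inside a
  box at depth $e$. So the $u_l$ are never modified, and each is used at most
  once, in a box or in a definition. The true reduct is obtained by unfolding
  the definitions.

  Draw an edge $l\to l'$ when $u_l$ contains a variable defined as $u_{l'}$. This
  graph remains acyclic: if recording $x:=u_l$ created a cycle, then $x$ would
  occur in the true argument of the redex, outside the scope of its only binder.
  A node of depth $>e$ of the true reduct is specified by a path
  $l_1\to\cdots\to l_s$ and one node in each of $u_{l_1},\ldots,u_{l_s}$, namely
  the variable occurrences that are unfolded and then the node itself. In an
  acyclic graph a path is determined by its set of vertices. Hence there are at
  most $\prod_l(1+b_l)-1$ such nodes. Finally, $|t|=a+\sum_lb_l$ gives the last
  inequality.
\end{proof}

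\begin{proposition}\label{prop:sound-high}
  Let $k\geq1$. A function computed by a $\muEA$-term
  $t:\oc^i\Str\lo\oc^{i+k}\Str$ is in $k$-FEXPTIME, and in $k$-FETIME if $i=0$.
\end{proposition}
\begin{proof}
  Let $z$ be a variable. Eliminate the redexes of $t\,(\oc^iz)$ at the depths
  $0,\ldots,i-1$ in turn, obtaining a fixed term $t_0$ in which $z$ only occurs
  at depth $i$. For $|w|=n$, the term $t_0\{z:=\overline{w}\}$ has no redex at
  depth $<i$ and has $O(1)$ nodes of depth $\leq i$. Its boxes at depth $i$ have
  size $O(n)$. If $i=0$, then $t_0=t\,z$ and all these boxes but one have
  constant size. By Lemma~\ref{lem:round}, normalizing at depth $i$ gives a term
  of size $p(n)$, where $p(n)=n^{O(1)}$, and $p(n)=O(n)$ if $i=0$.

  Now normalize at the depths $i+1,\ldots,i+k$. By the same lemma, all sizes and
  the number of steps in each round are at most $\exp_k(p(n))$. The remaining
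  steps are deeper, so the result has the form
  $\oc^{i+k}(\lambda\oc f_0.\,\lambda\oc f_1.\,\oc u)$, where the normal form of
  $u$ spells the output. This normal form is unchanged by truncation, so it is
  also the normal form of the affine term $\trunc{u}$, whose size decreases at
  every step. The total time is polynomial in $\exp_k(p(n))$, which gives the
  stated bounds because $k\geq1$.
\end{proof}

\begin{proposition}\label{prop:negative}
  In both systems, the types of negative level define exactly the constant
  functions and predicates.
\end{proposition}
\begin{proof}
  Constants are definable by discarding the input. Conversely, let $u^-$ be the
  result of replacing by $\id$ the content of each box at depth $i$ in $u$. As
  for truncation, if $u$ is well-formed and $u\to v$, then $u^-\to^*v^-$. At a
  negative level, the normal form $v$ of $t\,(\oc^i\overline{w})$ has no box at
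  depth $i$. Hence $v=v^-$ is the normal form of $(t\,(\oc^i\overline{w}))^-$,
  a term that does not depend on $w$.
\end{proof}

\subsection{Extensional completeness}

Fix a deterministic Turing machine $\mathcal{M}$ with state set $Q$, one work
tape over an alphabet $B\supseteq\{0,1,\square\}$, and a write-only output tape.
It starts in state $q_0$ on the blank $\square$ to the left of its input, and it
moves at each step. Once it has halted, it keeps moving to the right without
printing any output. These conventions cost at most a polynomial slowdown, under
which our classes are closed. In this subsection, equations between terms are
meant up to conversion.

We represent a circular tape of $N+1$ cells by the scanned symbol and the word
formed by the $N$ other cells, read rightwards from the head. That word is
stored in an abstract type $\alpha$:
\begin{gather*}
 \Op[\alpha]=\Fin_B\lo\alpha\lo\Fin_B\otimes\alpha,\qquad
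 \Tape=\forall\gamma.\,(\forall\alpha.\,\oc\alpha\lo\oc\Op[\alpha]\lo\oc\Op[\alpha]\lo\gamma)\lo\gamma .
\end{gather*}
If $z:A$ and $l,r:\Op[A]$ for a linear type $A$, then the package
$\langle z,l,r\rangle=\lambda y.\,y\,\oc z\,\oc l\,\oc r$ has type $\Tape$.

\begin{definition}
  A closed term of type $\Tape$ is a \emph{tape of size $N\geq1$} if it equals
  some $\langle z,l,r\rangle$ for which there are closed terms $[v]$, for
  $v\in B^N$, such that for all $c,d\in B$ and $v\in B^{N-1}$,
  \[ z=[\square^N],\qquad l\,\ul{c}\,[vd]=\ul{d}\otimes[cv],\qquad
     r\,\ul{c}\,[dv]=\ul{d}\otimes[vc]. \]
\end{definition}
So $l$ (resp.\ $r$) writes $c$, moves the head to the left (resp.\ right), and
returns the symbol found there. A tape of size $1$ is
$P_1=\langle\ul{\square},\ \lambda c.\,\lambda d.\,d\otimes c,\
\lambda c.\,\lambda d.\,d\otimes c\rangle$.

\begin{lemma}\label{lem:dbl}
  There is a closed $\EA$-term $\mathtt{dbl}:\Tape\lo\Tape$ which maps tapes of
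  size $N$ to tapes of size $2N$.
\end{lemma}
\begin{proof}
  Take $\mathtt{dbl}=\lambda p.\,p\,(\lambda\oc z.\,\lambda\oc l.\,\lambda\oc r.\,
  \langle z\otimes z,l',r'\rangle)$, where
  \begin{align*}
   l'&=\lambda c.\,\lambda(u\otimes v).\,\letin{d\otimes u'}{l\,c\,u}
        \letin{e\otimes v'}{l\,d\,v}e\otimes(u'\otimes v'),\\
   r'&=\lambda c.\,\lambda(u\otimes v).\,\letin{d\otimes v'}{r\,c\,v}
        \letin{e\otimes u'}{r\,d\,u}e\otimes(u'\otimes v').
  \end{align*}
  Here $p$ is instantiated with $\gamma:=\Tape$, and the new package hides the
  linear type $\alpha\otimes\alpha$. The variables $z,l,r$ are used twice each,
  which is allowed since they are bound by $\lambda\oc$ and occur at depth $1$.
  For $u,v\in B^N$, represent $uv$ by $[u]\otimes[v]$. Then $l'$ pushes $c$ into
  the left half, passes the symbol that falls out to the right half, and returns
  the last symbol of $v$. This is the required equation, and $r'$ is symmetric.
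\end{proof}

Let $\Kit=\Str\otimes\Nat\otimes\Tape$. A \emph{$(w,N)$-kit} is a closed term of
this type equal to $\overline{w}\otimes\overline{N}\otimes P$, where $P$ is a
tape of size $N$.

\begin{lemma}\label{lem:run}
  There is a closed $\EA$-term $\mathtt{run}:\Kit\lo\Str$ which maps any
  $(w,N)$-kit to the code of the output of $\mathcal{M}$ on $w$, provided that
  $\mathcal{M}$ halts on $w$ within $N-|w|$ steps.
\end{lemma}
\begin{proof}
  A configuration has the linear type
  $\mathtt{C}=\Fin_Q\otimes\Fin_B\otimes\alpha\otimes(\beta\lo\beta)$. Its last
  component is the output printed so far, as a composition of
  $a_0,a_1:\beta\lo\beta$. Suppose that in state $q$, on reading $c$, the machine
  enters state $q'$, writes $b$, moves in direction $D\in\{l,r\}$ and prints
  $v\in\{0,1,\varepsilon\}$. With $a_\varepsilon=\id$, put
  \[ S_{q,c}=\lambda u.\,\lambda h.\,\letin{d\otimes u'}{D\,\ul{b}\,u}
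     \ul{q'}\otimes d\otimes u'\otimes(h\circ a_v). \]
  The following terms have type $\mathtt{C}\lo\mathtt{C}$ when $l,r,a_0,a_1$ are
  in the context $\Theta$:
  \begin{align*}
   \mathtt{step}&=\lambda(x\otimes y\otimes u\otimes h).\;
      x\,\big(\lambda y'.\,y'\,(S_{q,c})_{c\in B}\big)_{q\in Q}\;y\,u\,h,\\
   \mathtt{load}_b&=\lambda(x\otimes y\otimes u\otimes h).\,
      \letin{d\otimes u'}{l\,\ul{b}\,u}x\otimes d\otimes u'\otimes h
      \qquad(b\in\{0,1\}).
  \end{align*}
  Writing $\pi_4$ for the last projection, we define
  \begin{align*}
   \mathtt{run}=\lambda(s\otimes m\otimes p).\;p\,\big(
     &\lambda\oc z.\,\lambda\oc l.\,\lambda\oc r.\,\lambda\oc a_0.\,\lambda\oc a_1.\,
      \letin{\oc g}{s\,\oc\mathtt{load}_0\,\oc\mathtt{load}_1}\\
     &\letin{\oc g'}{m\,\oc\mathtt{step}}
      \oc(\pi_4\,(g'\,(g\,(\ul{q_0}\otimes\ul{\square}\otimes z\otimes\id))))\big).
  \end{align*}
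  To type it, instantiate $s$ and $m$ with $\mathtt{C}$, generalize $\beta$ in
  front of $\lambda\oc a_0$, generalize $\alpha$ in front of $\lambda\oc z$, and
  instantiate $p$ with $\gamma:=\Str$. The variables $s,m,p$ occur once each, at
  depth $0$.

  The function $g$ writes $w$ from right to left, which produces the initial
  configuration. Then $g'$ performs $N$ steps. Until the machine halts, the input
  and the visited cells fit in an interval of $N+1$ cells, so the circular tape
  behaves like an infinite one. Later steps do not affect the output.
\end{proof}

\begin{proposition}\label{prop:complete-high}
  Let $k\geq1$. In $\EA$, every function in $k$-FETIME is computed at type
  $\Str\lo\oc^k\Str$, and every function in $k$-FEXPTIME is computed at type
  $\oc^i\Str\lo\oc^{i+k}\Str$ for each $i\geq1$.
\end{proposition}
\begin{proof}
  We start from the usual operations on Church encodings:
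  \begin{align*}
   \mathtt{cons}_b&=\lambda s.\,\lambda\oc a_0.\,\lambda\oc a_1.\,
      \letin{\oc h}{s\,\oc a_0\,\oc a_1}\oc(a_b\circ h)&&:\Str\lo\Str,\\
   \mathtt{len}&=\lambda s.\,\lambda\oc f.\,\letin{\oc h}{s\,\oc f\,\oc f}
      \oc(f\circ f\circ h)&&:\Str\lo\Nat,\\
   \mathtt{mult}&=\lambda m.\,\lambda m'.\,\lambda\oc f.\,m\,(m'\,\oc f)
      &&:\Nat\lo\Nat\lo\Nat.
  \end{align*}
  Note that $\mathtt{len}$ computes $|w|+2$. Let
  $K_0=\overline{\varepsilon}\otimes\overline{1}\otimes P_1$, and define two
  operations on kits:
  \[ C_b=\lambda(s\otimes m\otimes p).\,(\mathtt{cons}_b\,s)\otimes m\otimes p,
   \qquad
   E=\lambda(s\otimes m\otimes p).\,s\otimes(\mathtt{mult}\,\overline{2}\,m)
      \otimes(\mathtt{dbl}\,p). \]
  For a constant $c\geq1$, let $E^c$ be the $c$-fold composition of $E$, and put
  \begin{align*}
   \mathtt{start}&=\lambda s.\,\letin{\oc g}{s\,\oc(C_0\circ E^c)\,\oc(C_1\circ E^c)}
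      \oc(E^c\,(g\,K_0))&&:\Str\lo\oc\Kit,\\
   \mathtt{up}&=\lambda s.\,\lambda m.\,\letin{\oc g}{s\,\oc C_0\,\oc C_1}
      \letin{\oc g'}{m\,\oc E}\oc(g'\,(g\,K_0))&&:\Str\lo\Nat\lo\oc\Kit,\\
   \mathtt{next}&=\lambda(s\otimes m\otimes p).\,\mathtt{up}\,s\,m&&:\Kit\lo\oc\Kit.
  \end{align*}
  By Lemma~\ref{lem:dbl}, $\mathtt{start}\,\overline{w}$ is a boxed
  $(w,2^{c(|w|+1)})$-kit, and $\mathtt{up}\,\overline{w}\,\overline{N}$ is a
  boxed $(w,2^N)$-kit. For $u:\oc\Kit$, consider
  \[ R[u]=\mathtt{run}^{(k)}\,(\mathtt{next}^{(k-1)}\,(\cdots(\mathtt{next}^{(1)}\,u)))
     \ :\ \oc^k\Str, \]
  with no $\mathtt{next}$ when $k=1$. If $u$ is a boxed $(w,2^N)$-kit, this
  applies $\mathtt{run}$ to a $(w,\exp_k(N))$-kit.

  If $\mathcal{M}$ runs in time $\exp_k(O(n))$, then by Lemma~\ref{lem:run} the
  term $\lambda s.\,R[\mathtt{start}\,s]$ simulates it for $c$ large enough. If
  $\mathcal{M}$ runs in time $\exp_k(n^{O(1)})$, let $u_x$ be the product, under
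  $\mathtt{mult}$, of $c$ copies of $\mathtt{len}\,x$. For $c$ large enough,
  $\lambda\oc x.\,\oc R[\mathtt{up}\,x\,u_x]:\oc\Str\lo\oc^{k+1}\Str$ simulates
  $\mathcal{M}$. Promotion gives the cases $i\geq2$.
\end{proof}

Theorem~\ref{thm:high} follows from Propositions~\ref{prop:sound-high}
and~\ref{prop:complete-high} and Lemma~\ref{lem:char}.

\section{Regular and polyblind functions in $\EA$ (proof of Theorem~\ref{thm:zero})}
\label{sec:zero}

We use two standard descriptions of the regular functions
$\varphi:\Sigma^*\to I^*$.
\begin{itemize}
\item They are the functions computed by \emph{copyless streaming string
  transducers}~\cite{SST}. Such a device has a finite set $Q$ of states and a
  finite set $R$ of registers, initially empty. According to the state and the
  letter read, it changes state and simultaneously assigns to each register a
  word over $I\cup R$, using each register at most once overall. Its output is
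  given by one more such word, which depends on the last state. The class is
  closed under reversal of the input, so we may read from right to left.
\item They are the \emph{MSO transductions}~\cite{EH}. By B\"uchi's theorem this
  means the following. For some finite set $J$, the positions of $\varphi(w)$ can
  be identified with certain pairs $(x,j)$, where $x$ is a position of the
  endmarked word $\triangleright w\triangleleft$ and $j\in J$. For fixed $j,j',a$,
  the conditions ``$(x,j)$ is a position with label $a$'' and ``$(x,j)$ and
  $(x',j')$ are positions, in this order'' must define regular sets of words in
  which $x$, resp.\ $x$ and $x'$, are marked.
\end{itemize}
Given $\varphi:\Sigma^*\to I^*$ and $g_\iota:\Sigma^*\to\Pi^*$ for $\iota\in I$,
their \emph{composition by substitution} is
\[ \CbS(\varphi,(g_\iota)_\iota)(w)=g_{\iota_1}(w)\cdots g_{\iota_m}(w)
   \qquad\text{where }\varphi(w)=\iota_1\ldots\iota_m. \]
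The \emph{polyblind} functions form the least class that contains the regular
functions and is closed under $\CbS$. Both classes are closed under ordinary
composition; for polyblind functions this is a theorem of~\cite{CFP}.

\subsection{Extensional completeness}

This direction is due to \Ng~\cite{Superclasses}; we recall the argument.

\begin{proposition}\label{prop:complete-zero}
  In $\EA$, regular functions are computed at type $\Str\lo\Str_I$, and polyblind
  functions at type $\oc^i\Str\lo\oc^i\Str_I$ for every $i\geq1$.
\end{proposition}
\begin{proof}
  Take a copyless transducer reading from right to left. Represent its memory in
  the type $\Fin_Q\otimes(\beta\lo\beta)\otimes\cdots\otimes(\beta\lo\beta)$, and
  words over $I\cup R$ by compositions of register variables and of variables
  $a_\iota:\beta\lo\beta$. The transition on the letter $c$ becomes
  $\mathtt{tr}_c=\lambda(x\otimes\vec{y}).\,x\,(U_{q,c})_{q\in Q}\,\vec{y}$, where
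  $U_{q,c}$ maps the old registers to the new memory. This is typable because the
  updates are copyless. The output map $\mathtt{fin}$ is built in the same way,
  and the program is
  \[ \lambda s.\,\lambda\oc\vec{a}.\,
     \letin{\oc g}{s\,\oc\mathtt{tr}_0\,\oc\mathtt{tr}_1}
     \oc(\mathtt{fin}\,(g\,(\ul{q_0}\otimes\id\otimes\cdots\otimes\id))). \]
  Next, to each polyblind $f$ we associate a term
  $\varnothing\mid\varnothing\mid x:\Str\vdash u_f:\Str_I$ such that
  $u_f\{x:=\overline{w}\}\to^*\overline{f(w)}$. For regular $f$, apply the above
  program to $x$. For $f=\CbS(\varphi,(g_1,\ldots,g_m))$, take
  $u_f=\lambda\oc\vec{a}.\,u_\varphi\,(u_{g_1}\,\oc\vec{a})\cdots(u_{g_m}\,\oc\vec{a})$.
  Then $\lambda\oc x.\,\oc u_f$ and its promotions compute $f$.
\end{proof}

\subsection{Finiteness for the second-order affine $\lambda$-calculus}

From now on it is convenient to make types explicit. \emph{Annotated terms} are
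those of Church-style System~F, with the arrow written $\lo$ and the constructs
$\Lambda\alpha.\,t$ and $t[\sigma]$, extended with a type constructor `$\oc$' and
two rules: $t:\sigma$ gives $\oc t:\oc\sigma$, and $x:\sigma\vdash t:\tau$ gives
$\lambda\oc x.\,t:\oc\sigma\lo\tau$. We require separately that erasing the types
yields a well-formed term. Every $\EA$ derivation gives an annotated term, in
which a variable declared as $\oc\sigma$ in $\Delta$ has type $\sigma$. Subject
reduction holds as in System~F. So does strong normalization, since forgetting
all the `$\oc$' maps each step to a $\beta$-step.

Let $\Atwo$ consist of the annotated terms without `$\oc$'. Reduction in $\Atwo$
never duplicates an occurrence of a free term variable. Truncation extends to
types by $\trunc{\oc\sigma}=1$, and commutes with type substitution. It therefore
maps annotated terms of type $\sigma$ to $\Atwo$-terms of type $\trunc{\sigma}$.

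For closed $\Atwo$-terms $M,M'$ of a closed type $\sigma$, write $M\approx M'$ if
$K\,M=_\beta K\,M'$ for all closed $K:\sigma\lo\Bool$. This relation contains
$=_\beta$. It is a congruence, since a test applied to a term with one hole is
again a test.

\begin{lemma}[\Ng~\cite{Finite}]\label{lem:finite}
  At every closed type $\sigma$, the relation $\approx$ has finitely many classes.
\end{lemma}

The proof below is a communication protocol of bounded length; see~\cite{AliceBob}
for this view of regularity. Its device of hiding terms and types behind names is
borrowed from typed normal form bisimulation~\cite{LassenLevy}.

\begin{proof}
  Alice knows $M:\sigma$ and Bob knows $K:\sigma\lo\Bool$. They are going to
  compute $K\,M$ by exchanging a bounded amount of information.

  \emph{Nodes.} Rename the bound variables of $\sigma$ apart. Every type can be
  written
  \[ T=\forall\vec{\alpha}_0.\,T_1\lo\forall\vec{\alpha}_1.\,\cdots\,
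       T_m\lo\forall\vec{\alpha}_m.\,\delta \]
  with $\delta$ a variable. Call the $T_j$ the \emph{children} of $T$, and the
  $\vec{\alpha}_j$ its \emph{spine variables}. The \emph{nodes} are $\sigma$ and
  its descendants, viewed as occurrences. Each node $T$ has a name $x_T$. Alice
  \emph{provides} the node $\sigma$. If a player provides $T$, then the opponent
  provides the children of $T$ and \emph{owns} its spine variables. Let $o$ be a
  fresh type variable, owned by nobody.

  \emph{States.} Each node is unborn, live or dead, and the ancestors of a live
  node are dead. The spine variables of dead nodes are said to be
  \emph{declared}; they include all free variables of live nodes. The status of
  the nodes is public. So are a stack $\delta_0=o,\delta_1,\ldots,\delta_s$ whose
  entries after $o$ are declared variables, and the identity of an \emph{active}
  player, who does not own $\delta_s$. Each player $P$ privately holds:
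  \begin{itemize}
  \item a type substitution $\theta_P$ on the declared variables that $P$ owns;
  \item a term $M_T:T\theta_P$ for each live node $T$ that $P$ provides;
  \item for each $\delta_j$ that $P$ owns, a list $\pi_j$ of arguments (terms and
    types) leading from the type $\delta_j\theta_P$ to the type $\delta_{j-1}$,
    which $P$ does not own;
  \item if $P$ is active, a term $A:\delta_s$.
  \end{itemize}
  The free type variables of these data are among $o$ and the declared variables
  of the opponent. Their free term variables are among the names $x_U:U\theta_P$
  of the live nodes that the opponent provides, and each name occurs at most once
  in all of $P$'s data. Bob may also use two constants $\mathsf{t},\mathsf{f}:o$.

  A state \emph{represents} the untyped term obtained from $A\,\pi_s\cdots\pi_1$
  by erasing types and replacing each $x_T$ by $M_T$, recursively. This terminates
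  because $M_T$ will only mention nodes born before $T$. Initially $\sigma$ is
  live, the other nodes are unborn, $s=0$, $M_\sigma=M$, and Bob is active with
  $A=K\,x_\sigma\,[o]\,\mathsf{t}\,\mathsf{f}$.

  \emph{Moves.} The active player $P$ normalizes $A$. Since its type is a
  variable, the normal form is not an abstraction. If it is $\mathsf{t}$ or
  $\mathsf{f}$, then $s=0$ and the protocol ends with Bob knowing the answer.
  Otherwise its head is a name $x_T$, with $T$ as displayed above. Its arguments
  must exhaust the spine of $T$, for otherwise its type would begin with $\lo$ or
  $\forall$. So the normal form is
  \[ x_T\,[\vec{\tau}_0]\,N_1\,[\vec{\tau}_1]\cdots N_m\,[\vec{\tau}_m]\;\pi \]
  for some list $\pi$. The player $P$ announces $T$, and nothing else. The node
  $T$ dies and its children become live. Then $P$ extends $\theta_P$ by
  $\vec{\alpha}_j\mapsto\vec{\tau}_j$ and stores $M_{T_j}=N_j$, which has the
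  required type. The opponent $P'$ takes $M_T$ out of storage, forms
  \[ A'=M_T\,[\vec{\alpha}_0]\,x_{T_1}\,[\vec{\alpha}_1]\cdots
        x_{T_m}\,[\vec{\alpha}_m]\ :\ \delta\theta_{P'}, \]
  and becomes active. The variable $\delta$ is now declared, and there are two
  cases.
  \begin{itemize}
  \item If $P$ owns $\delta$, then $A'$ has type $\delta$. We push $\delta$ on the
    stack, $P$ stores $\pi_{s+1}=\pi$, and the new active term is $A'$.
  \item If $P'$ owns $\delta$, then $\delta\theta_P=\delta$ is a variable. Hence
    $\pi$ is empty and $\delta=\delta_s$, so $s\geq1$ and $P'$ holds $\pi_s$. We pop
    the stack, and the new active term is $A'\,\pi_s:\delta_{s-1}$.
  \end{itemize}
  The typing invariants are preserved, as the newly declared variables are not
  free in any node that was live before the move. The name $x_T$ has disappeared,
  since the head was its only occurrence, and no other name has been duplicated.
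  In both cases the represented term is unchanged up to $=_\beta$.

  \emph{Counting.} Every move kills a node, so the protocol ends, and its answer
  is the value of $K\,M$. The sequence of announcements has no repetitions, so it
  ranges over a finite set depending only on $\sigma$. Alice's next announcement
  depends only on $M$ and on the previous announcements. Thus $M$ determines a
  strategy, which is a partial function between two fixed finite sets. Two terms
  with the same strategy produce the same announcements against any $K$, hence the
  same answer.
\end{proof}

\subsection{Soundness}

Fix a type variable $o$ and put $O=o\lo o$. A \emph{term over} an alphabet $\Pi$
is an $\Atwo$-term with no free type variable other than $o$, whose free term
variables are letters of $\Pi$, each of type $O$. Letters may occur several times.
If such a term $M$ has type $O$ and $e:o$ is fresh, the normal form of $M\,e$ is
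$a_1(\cdots(a_m\,e))$ for some letters $a_1,\ldots,a_m$. We set
$\out(M)=a_1\ldots a_m$. This operation commutes with renamings of letters, whether
injective or not.

\subsubsection{Syntactic analysis}

\begin{definition}\label{def:family}
  A \emph{family} is a map $M$ from $\Sigma^*$, for some finite $\Sigma$, to the
  terms of a fixed type over a fixed alphabet $\Pi$. It has \emph{height $0$} if it
  is constant up to $=_\beta$. It has \emph{height $r+1$} if
  \[ M(w)=_\beta G\,(F_{w_1}(\cdots(F_{w_n}\,Z)))\,\{\vec{y}:=\vec{N}(w)\}, \]
  where $\vec{N}$ is a finite tuple of families of height $r$, and $Z:\rho$,
  $F_c:\rho\lo\rho$ (for $c\in\Sigma$) and $G$ are fixed terms over $\Pi$ that may
  also contain the \emph{parameters} $\vec{y}$, any number of times.
\end{definition}

A family of height $r$ also has height $r+1$. Height $r$ is preserved by renaming
letters, by applying a fixed term, and by precomposing with a letter-to-letter map
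between input alphabets.

\begin{lemma}\label{lem:head}
  Let $u:\oc\tau$ be a normal annotated term such that all free variables occurring
  at depth $0$ have type $\Str$. Then either $u$ is a box, or it has a subterm
  $s\,[\sigma]\,\oc f_0\,\oc f_1$, with $s$ a variable, lying under no binder and in
  no box.
\end{lemma}
\begin{proof}
  By induction on $u$. Its type shows that $u$ is not an abstraction. If it is not
  a box, write $u=p\,q_1\cdots q_m$, where $p$ is not an application and the $q_j$
  are terms or types. By typing and normality, $p$ is a variable or begins with
  $\lambda\oc$. In the second case $q_1$ has a type $\oc\tau'$ and is not a box, so
  the induction hypothesis applies to it. In the first case $p:\Str$, so
  $u=p\,[\sigma]\,q_2\,q_3$ with $q_2,q_3:\oc(\sigma\lo\sigma)$. Either both are
  boxes, or the induction hypothesis applies to one of them.
\end{proof}

\begin{lemma}\label{lem:line}
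  Let $u:\oc O$ be an annotated term with no free type variable other than $o$.
  Assume that the free variables occurring at depth $0$ are $s_1,\ldots,s_m:\Str$,
  and that each of them occurs only once in $u$. Then there are $r\leq m$, fresh
  variables $y_l:\sigma_l\lo\sigma_l$ and terms
  $f_{l,0},f_{l,1}:\sigma_l\lo\sigma_l$ ($1\leq l\leq r$), and $g:O$, such that
  for all $w\in\{0,1\}^*$,
  \[ u\{\vec{s}:=\overline{w}\}\to^*
     \oc\big(g\{y_r:=h_r(w)\}\cdots\{y_1:=h_1(w)\}\big),\qquad
     h_l(w)=\lambda x.\,f_{l,w_1}(\cdots(f_{l,w_n}\,x)). \]
  Besides free variables of $u$ other than the $s_j$, the term $f_{l,c}$ may use
  $y_1,\ldots,y_{l-1}$ and $g$ may use $y_1,\ldots,y_r$. No type variable other
  than $o$ is free in these data.
\end{lemma}
\begin{proof}
  By induction on $m$. Normalizing $u$ preserves the hypotheses, except that some
  $s_j$ may vanish. If $u$ is then a box $\oc g$, take $r=0$. Otherwise
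  Lemma~\ref{lem:head} gives a subterm $s_j\,[\sigma_1]\,\oc f_{1,0}\,\oc f_{1,1}$.
  It is under no binder, so all its free variables, including type variables, are
  free in $u$. The $f_{1,c}$ are box contents, so they contain none of
  $s_1,\ldots,s_m$. Let $u'$ be the result of replacing this subterm by
  $\oc y_1$. Then
  \[ u\{\vec{s}:=\overline{w}\}\to^*u'\{\vec{s}:=\overline{w}\}\{y_1:=h_1(w)\}. \]
  Apply the induction hypothesis to $u'$, and substitute $h_1(w)$ for $y_1$ in the
  reduction that it provides.
\end{proof}

\begin{proposition}\label{prop:family}
  If $f$ is computed by an $\EA$-term $t:\oc^i\Str\lo\oc^i\Str$, then
  $f(w)=\out(M(w))$ for a family $M$ of finite height. If $i=0$, then $M$ can be
  taken of height $1$.
\end{proposition}
\begin{proof}
  Annotate $t$, replacing any free type variables by $1$, and let $z:\Str$ be a
  variable. In the normal form of $t\,(\oc^iz)$, the variable $z$ only occurs at
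  depth $i$. Applying Lemma~\ref{lem:head} $i$ times, we see that this normal form
  is $\oc^it'$ with $t':\Str$. If $i=0$, then $z$ occurs at most once in $t'$, since
  nodes of depth $0$ are never copied. Give distinct names $s_1,\ldots,s_m$ to the
  occurrences of $z$, and apply Lemma~\ref{lem:line} to
  $u=t'\,[o]\,\oc a_0\,\oc a_1$, where $a_0,a_1:O$ stand for the output letters.

  By confluence, the content of the resulting box, applied to $e$, reduces to the
  term spelling $f(w)$. This remains true after truncation. So we may replace $g$,
  the $f_{l,c}$ and the $\sigma_l$ by their truncations, and we get
  \[ f(w)=\out\big(g\{y_r:=h_r(w)\}\cdots\{y_1:=h_1(w)\}\big) \]
  with all terms in $\Atwo$, and $r\leq1$ if $i=0$.

  It remains to show that a family of this form, for $g$ of any type, has height
  $r$. We use induction on $r$, the case $r=0$ being clear. Let $g'$ be $g$ with
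  the occurrences of $y_r$ renamed to distinct variables $z_1,\ldots,z_d$. Take
  $\rho=(\sigma_r\lo\sigma_r)^{\otimes d}$, $Z=\id\otimes\cdots\otimes\id$ and
  \[ F_c=\lambda(z_1\otimes\cdots\otimes z_d).\,
       (f_{r,c}\circ z_1)\otimes\cdots\otimes(f_{r,c}\circ z_d),\qquad
     G=\lambda(z_1\otimes\cdots\otimes z_d).\,g'. \]
  Then $G\,(F_{w_1}(\cdots(F_{w_n}\,Z)))=_\beta g\{y_r:=h_r(w)\}$. The remaining
  substitutions replace each parameter $y_l$, $l<r$, by a family of height $r-1$,
  by the induction hypothesis applied to the term $y_l$.
\end{proof}

\subsubsection{Semantic evaluation}

Let $L\subseteq\Pi^*$ be regular. Choose a deterministic automaton for $L$ that
reads from right to left, with state set $Q$ and initial state $q_0$. For a term
$M:\sigma$ over $\Pi$, let $M^L:\sigma^L$ be the closed term obtained by
substituting $\Fin_Q$ for $o$, and for each letter its transition function, written
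as a closed term of type $\Fin_Q\lo\Fin_Q$. If $\chi:\Fin_Q\lo\Bool$ encodes the
accepting states, then for $M:O$,
\begin{equation}\label{eq:test}
  \out(M)\in L\iff\chi\,(M^L\,\ul{q_0})=_\beta\true .
\end{equation}

\begin{lemma}\label{lem:regular}
  If $M$ is a family of finite height and of type $O$, and $L$ is regular, then
  $\{w\mid\out(M(w))\in L\}$ is regular.
\end{lemma}
\begin{proof}
  By~\eqref{eq:test} and Lemma~\ref{lem:finite}, it suffices to show, for a family
  $M$ of any type, that each $\approx$-class has a regular preimage under
  $w\mapsto M(w)^L$. We use induction on the height; height $0$ is clear. In the
  notation of Definition~\ref{def:family}, the classes of the terms
  $\vec{N}(w)^L$ partition $\Sigma^*$ into finitely many regular sets. On each of
  them, as $\approx$ is a congruence, we may replace $\vec{N}(w)^L$ by fixed
  representatives. This turns $G^L$, $F_c^L$ and $Z^L$ into fixed closed terms. The
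  class of the iterate is then computed from right to left by a finite automaton
  whose states are the classes at type $\rho^L$, and it determines the class of
  $M(w)^L$.
\end{proof}

We now come to the step from languages to functions. Let $\#\notin\Pi$. The
\emph{blocks} of a word over $\Pi\cup\{\#\}$ are its maximal nonempty factors
without $\#$, listed from left to right. A \emph{context} for $\sigma$ is a term
$C:\sigma\lo O$ over $\{\#\}$. Consider the following three regular languages over
$\{\#,\mathsf{A},\mathsf{B}\}$: the words in which $\mathsf{A}$ occurs, those in
which some $\mathsf{A}$ precedes some $\mathsf{B}$, and those with the factor
$\mathsf{AB}$. A \emph{probe} is a pair $(X,L)$, where $X:\sigma$ is a term over
$\{\#,\mathsf{A},\mathsf{B}\}$ and $L$ is one of these languages. The context $C$
\emph{passes} it if $\out(C\,X)\in L$. We write $C\sim C'$ if the two contexts pass
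the same probes.

\begin{lemma}\label{lem:blocks}
  Fix a type $\sigma$.
  \begin{enumerate}
  \item The relation $\sim$ has finitely many classes, and they are separated by a
    finite set of probes.
  \item If $C\sim C'$, then for every term $N:\sigma$ over $\Pi$, the words
    $\out(C\,N)$ and $\out(C'\,N)$ have the same list of blocks.
  \item The length of this list is bounded by a constant depending only on $\sigma$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) By~\eqref{eq:test}, whether $C$ passes $(X,L)$ depends only on $X$ and on the
  $\approx$-class of $C^L$. There are only three languages $L$, so
  Lemma~\ref{lem:finite} gives finitely many classes. Choose one separating probe
  for each pair of classes.

  (2) Since $\out$ commutes with renaming, we may give distinct names to all the
  occurrences of letters in $N$. Reduction does not duplicate them, so each letter
  other than $\#$ now occurs at most once in $\out(C\,N)$. The list of blocks is
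  therefore determined by which letters $a$ occur, by the pairs $(a,b)$ such that
  $a$ precedes $b$, and by the pairs such that $ab$ is a factor. Each of these
  questions is a probe: in $N$, rename $a$ to $\mathsf{A}$, $b$ to $\mathsf{B}$, and
  all the other letters to $\#$.

  (3) By (2) we may assume that $C$ is one of finitely many representatives. The
  number of blocks is at most one more than the number of $\#$ in $\out(C\,N)$, and
  the latter is at most the number of occurrences of $\#$ in $C$.
\end{proof}

\begin{proposition}\label{prop:polyblind}
  If $M$ is a family of type $O$ and of finite height, then $w\mapsto\out(M(w))$ is
  polyblind. If $M$ has height $1$, this function is regular.
\end{proposition}
\begin{proof}
  We use induction on the height, for all alphabets at once. Constant functions are
  regular. Let $M$ have height $r+1$, with the notation of
  Definition~\ref{def:family}. By turning the letters into extra parameters with
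  constant families, we may assume that $G$, $Z$ and the $F_c$ contain no letters.

  \emph{Cutting the output.} Call \emph{holes} the occurrences of parameters in
  $T(w)=G\,(F_{w_1}(\cdots(F_{w_n}\,Z)))$. Placing $G$ at $\triangleright$ and $Z$ at
  $\triangleleft$, a hole is given by a position of $\triangleright w\triangleleft$
  and an occurrence number from a fixed finite set. Up to $=_\beta$, we get $M(w)$
  by filling each hole $p$, an occurrence of some $y$, with $N_y(w)$. Tag the
  letters of this copy of $N_y(w)$ with $p$. Each position of $\out(M(w))$ then
  carries a tag. We cut this word into \emph{pieces}, its maximal nonempty factors
  with a constant tag.

  Let $C_p$ be the context obtained from $T(w)$ by abstracting over the hole $p$ and
  filling the other holes as before, but with all their letters renamed to $\#$. The
  pieces tagged $p$ are precisely the blocks of $\out(C_p\,N_y(w))$. By
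  Lemma~\ref{lem:blocks}, there are at most $b$ of them, for a constant $b$. Fix a
  representative $C_{y,\kappa}$ of each $\sim$-class $\kappa$ of contexts for the
  type of $y$, and for $1\leq j\leq b$ let
  \[ g_{y,\kappa,j}(w)=\text{the $j$-th block of }\out(C_{y,\kappa}\,N_y(w)),
     \text{ or $\varepsilon$ if there is none.} \]
  By Lemma~\ref{lem:blocks}(2), the $j$-th piece tagged $p$ is $g_{y,\kappa,j}(w)$,
  where $\kappa$ is the class of $C_p$. Label this piece by $(y,\kappa,j)$, and let
  $\varphi(w)$ be the sequence of labels of all the pieces, from left to right. Then
  \begin{equation}\label{eq:cbs}
    \out(M(w))=\CbS\big(\varphi,(g_{y,\kappa,j})_{y,\kappa,j}\big)(w).
  \end{equation}

  \emph{The inner functions.} The family $w\mapsto C_{y,\kappa}\,N_y(w)$ has height
  $r$, and extracting the $j$-th block of a word is a regular function. By the
  induction hypothesis and closure under composition, $g_{y,\kappa,j}$ is polyblind.
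  If $r=0$, it is constant.

  \emph{The outer function.} We show that $\varphi$ is an MSO transduction, whose
  output positions are the pairs $(p,j)$ such that $p$ has at least $j$ pieces.
  Suppose that one or two holes of $T(w)$ are marked. Fill each hole with the value
  at $w$ of a family of height $r$, chosen according to the parameter and the mark
  of that hole. We claim that for any regular $L$, the set of marked words for which
  the resulting output lies in $L$ is regular. Indeed, marks inside the $F_c$ can be
  recorded in a larger input alphabet, and marks inside $G$ or $Z$ give finitely
  many cases. In each case, using fresh parameters for the marked occurrences, the
  filled term is a family of height $r+1$ on the larger alphabet. The claim follows
  from Lemma~\ref{lem:regular}, since correctly marked words form a regular set.

  In the three applications below, each unmarked hole of a parameter $y$ is filled
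  with $N_y(w)$, all of whose letters are renamed to $\#$.
  \begin{itemize}
  \item Fill $p$ with its usual content, with all letters renamed to $\mathsf{A}$.
    Then $(p,j)$ is a position if and only if the output has at least $j$ maximal
    runs of $\mathsf{A}$.
  \item For $p'\neq p$, fill in addition $p'$ with its usual content, with all
    letters renamed to $\mathsf{B}$. Then $(p,j)$ precedes $(p',j')$ if and only if
    the $j$-th run of $\mathsf{A}$ precedes the $j'$-th run of $\mathsf{B}$. For
    $p=p'$, the order is given by $j<j'$.
  \item Fill $p$ with the constant term $X$ of a probe $(X,L)$. Then $C_p$ passes
    the probe if and only if the output lies in $L$. By Lemma~\ref{lem:blocks}(1),
    finitely many such tests determine the class of $C_p$, and hence the label of
    $(p,j)$.
  \end{itemize}
  All these conditions on the output are regular, so $\varphi$ is a regular
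  function. By~\eqref{eq:cbs}, $w\mapsto\out(M(w))$ is polyblind. If $r=0$, it is
  $\varphi$ followed by a morphism, so it is regular.
\end{proof}

The statements on functions in Theorem~\ref{thm:zero} follow from
Propositions~\ref{prop:complete-zero}, \ref{prop:family} and~\ref{prop:polyblind}.
For languages we use Lemma~\ref{lem:char}. The characteristic function of a regular
language is regular. Conversely, if a characteristic function is computed at level
$0$, then the preimage of $\{1\}$ is regular by Proposition~\ref{prop:family} and
Lemma~\ref{lem:regular}. This completes the proof of Theorem~\ref{thm:zero}.

\subsection{Where fixpoints matter}

\begin{proof}[Proof of Corollary~\ref{cor:mu}]
  The upper bounds of Propositions~\ref{prop:sound-high} and~\ref{prop:negative}
  hold in $\muEA$ and are attained in $\EA$. With Lemma~\ref{lem:char}, this settles
  $k\neq0$. For $k=0$, we use the Scott numerals of type
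  $\mu\beta.\,\forall\alpha.\,(\beta\lo\alpha)\lo\alpha\lo\alpha$, with
  $\mathtt{zero}=\lambda f.\,\lambda x.\,x$,
  $\mathtt{succ}=\lambda n.\,\lambda f.\,\lambda x.\,f\,n$ and
  $\mathtt{pred}=\lambda n.\,n\,\id\,\mathtt{zero}$. The $\muEA$-term
  \[ \lambda s.\,\letin{\oc g}{s\,\oc\mathtt{succ}\,\oc\mathtt{pred}}
     \oc(g\,\mathtt{zero}\,(\lambda n.\,\false)\,\true)\ :\ \Str\lo\oc\Bool \]
  accepts $1^m0^n$ if and only if $m\geq n$, so its language is not regular. By
  promotion and Lemma~\ref{lem:char}, this language or its characteristic function
  is definable in $\muEA$ at every type of level $0$. By Theorem~\ref{thm:zero} and
  Lemma~\ref{lem:char}, neither is definable at that level in $\EA$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The classification rests on one distinction. At level $0$, the types over which the
input is iterated are fixed by the program. After truncation they have finitely many
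observable values, and this confines the program to automata theory even when its
output is a string. At positive levels, one round of iteration can build the type
over which the next round runs. Since that type can grow as fast as the clock,
recursive types have nothing to add.

\paragraph{Open questions}

Our translation from terms to transducers picks representatives of observational
classes, and we have not shown that it is effective. It would be interesting to have
an algorithm, with bounds on the size of the transducer. We also do not identify the
class defined by $\Str\lo\oc\Bool$ in the presence of fixpoints; we only show that it
is larger than the regular languages. Finally, the proof of
Proposition~\ref{prop:complete-high} instantiates iterators with types that contain
both quantifiers and exponentials. One may ask what remains of the hierarchy under
predicative restrictions on polymorphism.

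\begin{thebibliography}{99}

\bibitem{SST} R.~Alur and P.~\v{C}ern\'y.
Expressiveness of streaming string transducers. FSTTCS 2010.

\bibitem{Baillot} P.~Baillot.
On the expressivity of elementary linear logic: characterizing Ptime and an
exponential time hierarchy. \emph{Information and Computation} 241, 2015.

\bibitem{BDR} P.~Baillot, E.~De Benedetti and S.~Ronchi Della Rocca.
Characterizing polynomial and exponential complexity classes in elementary
lambda-calculus. \emph{Information and Computation} 261, 2018.

\bibitem{Origin} M.~Boja\'nczyk.
Transducers with origin information. ICALP 2014. arXiv:1309.6124.

\bibitem{AliceBob} M.~Boja\'nczyk, A.~Lopez, R.~Stefa\'nski and O.~Yaghoubi.
Regularity as seen by Alice and Bob. arXiv:2607.13782, 2026.

\bibitem{EH} J.~Engelfriet and H.~J.~Hoogeboom.
MSO definable string transductions and two-way finite-state transducers.
\emph{ACM Transactions on Computational Logic} 2(2), 2001.

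\bibitem{Girard} J.-Y.~Girard.
Light linear logic. \emph{Information and Computation} 143(2), 1998.

\bibitem{HK} G.~Hillebrand and P.~Kanellakis.
On the expressive power of simply typed and let-polymorphic lambda calculi.
LICS 1996.

\bibitem{LassenLevy} S.~B.~Lassen and P.~B.~Levy.
Typed normal form bisimulation for parametric polymorphism. LICS 2008.

\bibitem{Mairson} H.~G.~Mairson.
Deciding ML typability is complete for deterministic exponential time. POPL 1990.

\bibitem{Source} L.~T.~D.~\Ng.
On the elementary affine lambda-calculus with and without type fixpoints.
DICE-FOPARA 2019. arXiv:1908.04921.

\bibitem{Finite} L.~T.~D.~\Ng.
Around finite second-order coherence spaces. arXiv:1902.00196, 2019.

\bibitem{Superclasses} L.~T.~D.~\Ng.
Typed $\lambda$-calculi and superclasses of regular functions.
arXiv:1907.00467, 2019.

\bibitem{Thesis} L.~T.~D.~\Ng.
\emph{Implicit automata in linear logic and categorical transducer theory}.
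PhD thesis, Universit\'e Paris 13, 2021.

\bibitem{Implicit2} L.~T.~D.~\Ng, C.~No\^us and C.~Pradic.
Implicit automata in typed $\lambda$-calculi II: streaming transducers vs
categorical semantics. arXiv:2008.01050, 2020.

\bibitem{CFP} L.~T.~D.~\Ng, C.~No\^us and C.~Pradic.
Comparison-free polyregular functions. ICALP 2021. arXiv:2105.08358.

\bibitem{Logspace} L.~T.~D.~\Ng\ and C.~Pradic.
From normal functors to logarithmic space queries. ICALP 2019.

\bibitem{Vanoni} L.~T.~D.~\Ng\ and G.~Vanoni.
Slightly non-linear higher-order tree transducers. STACS 2025. arXiv:2402.05854.

\end{thebibliography}

\end{document}
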